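\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\epsilon{\varepsilon}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Herm{\mathbb{H}}
\newcommand\DDC{D^2_{\C}}
\newcommand\DDR{D^2_{\R}}
\newcommand\cone{\mathcal{C}}
\newcommand\Id{\mathrm{Id}}
\newcommand\loc{\mathrm{loc}}
\newcommand\ps[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\osc}{osc}

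\title{The critical Sobolev exponent for concave homogeneous complex degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equations $F(\DDC u)=f>0$, where $F$ is homogeneous of degree $d$, $F^{1/d}$ is concave on a cone, and $F$ vanishes at least linearly on the boundary of this cone. Let $r$ be the largest rank of a nonnegative matrix on that boundary. Under a weak growth condition on $F$, we prove that solutions of class $W^{2,rd}_{\loc}$ are classical. The exponent $rd$ cannot be lowered for any operator with a simple zero at such a matrix. No invariance, divergence structure or comparison with the determinant is needed, and for hyperbolic polynomials $f$ need only be H\"older continuous. In particular, the exact threshold for the $k$-Monge-Amp\`ere equation is $p=(n-k)\binom nk$, endpoint included. This answers a question of Abja and Olive.
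\end{abstract}

\noindent\textbf{Keywords.} critical exponent, interior regularity, hyperbolic polynomials, singular solutions

\noindent\textbf{AMS Subject Classifications.} 35J70, 35B65, 32W20

\section{Introduction and main results}

Let $u$ solve a concave degenerate elliptic equation
\begin{equation}\label{eq}
F(\DDC u)=f>0
\end{equation}
in a domain of $\C^n$. We ask for which $p$ the hypothesis $u\in W^{2,p}_{\loc}$ forces $u$ to be a classical solution.

For the complex Monge-Amp\`ere equation the answer is known. B{\l}ocki and Dinew \cite{BD11} proved regularity for $p>n(n-1)$, the Pogorelov-type example of \cite{Blo99} rules out $p<n(n-1)$, and Wang, Wang and Zhou \cite{WWZ26} recently settled the endpoint. The real counterparts are in \cite{Urb88,CM17}. For the real $k$-Hessian equation, Lyu \cite{Lyu26} reached the exponent $k(k-1)/2$ with H\"older data (see the account in \cite[Section 1]{JLZ26}). For the complex $k$-Hessian equation, regularity for $p>n(k-1)$ was proved in \cite{DK14}, see also \cite{WZ23}. Sharp criteria in the H\"older scale for these equations were obtained in \cite{DHHLSZ26,JLZ26}.

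General operators were considered by Abja and Olive \cite{AO21}. They assume that $F$ is homogeneous of degree $d$ and $C^1$ up to the boundary of its cone, that $F^{1/d}$ is concave, and that
\begin{equation}\label{det}
F(P)^{1/d}\geq c\,(\det P)^{1/n}\qquad\text{for all }P>0.
\end{equation}
For $f\in C^{1,1}$ they bound $\Delta u$ locally when
\begin{equation}\label{AO}
p>n\max\{d-1,1\}.
\end{equation}
Harvey and Lawson \cite{HL22} then verified \eqref{det} for all invariant G{\aa}rding--Dirichlet polynomials. The main application in \cite{AO21} is the $k$-Monge-Amp\`ere equation
\begin{equation}\label{MAk}
\prod_{i_1<\dots<i_k}\bigl(\lambda_{i_1}(\DDC u)+\dots+\lambda_{i_k}(\DDC u)\bigr)=f.
\end{equation}
There, regularity is proved for $p>n(\binom nk-1)$, a singular solution is given for $p<(n-k)\binom nk$, and the optimal exponent is left open.

We replace \eqref{AO} by $p\geq rd$, where the integer $r$ is read off from the cone, and we construct singular solutions for general operators which show when this is optimal. The results are stated in Section \ref{s:results}, and the regularity statements are proved in Section \ref{s:proofs}. Section \ref{s:examples} contains the applications, including \eqref{MAk}. Section \ref{s:optimal} is devoted to optimality.

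\subsection{General notations}

\begin{itemize}
\item $\Omega\subset\C^n$ is open and $n\geq2$. The open ball of center $z$ and radius $\rho$ is $B_\rho(z)$, and $B_\rho=B_\rho(0)$. The Lebesgue measure of $K$ is $|K|$.
\item $\Herm^n$ is the space of Hermitian matrices, with $\ps{A}{A'}=\tr(AA')$ and the associated norm. Eigenvalues are ordered as $\lambda_1\leq\dots\leq\lambda_n$. We put $\cone_n=\{A>0\}$ and $\cone_1=\{\tr A>0\}$.
\item $\DDC u=(u_{i\bar j})$ is the complex Hessian, $\DDR u$ is the real one, and $\Delta u=\tr\DDC u$.
\end{itemize}

\subsection{Main results}\label{s:results}

Our standing assumptions are the following.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \textbf{Domain:} $\cone$ is an open convex cone with $\cone_n\subset\cone\subset\cone_1$.
\item\label{H2} \textbf{Homogeneity and concavity:} $F:\cone\to(0,\infty)$ is homogeneous of degree $d>1$, and $G=F^{1/d}$ is concave.
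\item\label{H3} \textbf{Vanishing:} $F(A)\leq C\|A\|^{d-1}\dist(A,\partial\cone)$ for some $C>0$ and all $A\in\cone$.
\item\label{H4} \textbf{Growth:} $F(\Id+P)\geq c\|P\|^\theta$ for some $c,\theta>0$ and all $P\geq0$.
\end{enumerate}
An operator of degree $1$ can be replaced by its square. We define
\[
r=\max\{\rank P\ :\ P\geq0,\ P\in\partial\cone\}\in\{0,\dots,n-1\}.
\]

We call $F$ a \emph{G{\aa}rding operator} if it is a homogeneous polynomial of degree $d\geq2$ on $\Herm^n$ such that $F(\Id)>0$, the roots of $t\mapsto F(A+t\Id)$ are real for every $A$, and the component $\cone$ of $\{F\neq0\}$ containing $\Id$ satisfies $\cone_n\subset\cone\subset\cone_1$. All such operators satisfy \ref{H1}--\ref{H4}, see Section \ref{s:examples}.

We extend $G$ by $0$ outside $\cone$. It is then continuous and nondecreasing on $\Herm^n$, and superadditive on $\overline\cone$. Put $g=f^{1/d}$. A \emph{viscosity solution} of \eqref{eq} is a continuous function $u$ such that, for $\varphi\in C^2$, we have $G(\DDC\varphi)\geq g$ at the local maxima of $u-\varphi$ and $G(\DDC\varphi)\leq g$ at its local minima.

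\begin{theorem}\label{main}
Assume \ref{H1}--\ref{H4}. Let $f>0$ in $\Omega$, and suppose that either
\begin{enumerate}[(i)]
\item $f\in C^{1,1}_{\loc}(\Omega)$, or
\item $F$ is a G{\aa}rding operator and $f\in C^{0,\alpha}_{\loc}(\Omega)$ for some $\alpha\in(0,1)$.
\end{enumerate}
Let $u$ be a viscosity solution of \eqref{eq} in $\Omega$. If $r\geq1$, assume that
\[
u\in W^{2,rd}_{\loc}(\Omega).
\]
Then $\Delta u\in L^\infty_{\loc}(\Omega)$. For open sets $\omega\Subset\omega'\Subset\Omega$, the bound on $\omega$ depends only on $F,\omega,\omega'$, $\inf_{\omega'}f$, the norm of $f$ on $\omega'$ (and $\alpha$), $\osc_{\omega'}u$ and, if $r\geq1$, $\|\DDC u\|_{L^{rd}(\omega')}$. In case (i) with $r\geq1$ it does not depend on $\osc_{\omega'}u$.
\end{theorem}

Solutions in the almost everywhere sense, as used in \cite{AO21}, are covered for $p\geq\max\{rd,n\}$, thanks to the next statement.

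\begin{proposition}\label{strong}
Assume \ref{H1}--\ref{H4} and let $f>0$ be continuous. If $u\in W^{2,n}_{\loc}(\Omega)$ satisfies $\DDC u\in\cone$ and \eqref{eq} almost everywhere, then $u$ has a continuous representative, which is a viscosity solution.
\end{proposition}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, $u$ has locally H\"older continuous second derivatives. In case (ii), $u\in C^{2,\alpha}_{\loc}(\Omega)$. If $F\in C^\infty(\cone)$ and $f\in C^\infty(\Omega)$, then $u\in C^\infty(\Omega)$.
\end{corollary}

Our second theorem is a converse.

\begin{theorem}\label{sharp}
Assume \ref{H1}--\ref{H4} and $r\geq1$. Let $P\in\partial\cone$ be nonnegative of rank $r$, and let $\mu\in(0,d)$ and $c>0$ satisfy
\begin{equation}\label{mult}
F(P+t\Id)\geq ct^\mu,\qquad 0<t\leq1.
\end{equation}
Then $F(\DDC u)=1$ has a solution in a ball, in the viscosity sense and almost everywhere, which belongs to $W^{2,p}_{\loc}$ for all $p<rd/\mu$ and whose Laplacian is not locally bounded.
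\end{theorem}

Thus \emph{$p\geq rd$ is the exact condition for regularity whenever \eqref{mult} holds with $\mu=1$}. By \ref{H4} one can always take $\mu=d-\theta$, so singular solutions of $F(\DDC u)=1$ exist if and only if $r\geq1$.

\begin{remark}\label{compare}
Let $F$ satisfy the assumptions of \cite[Theorem 1.1]{AO21} and vanish on $\partial\cone$. Then \ref{H3} follows from $\|DF(A)\|\leq C\|A\|^{d-1}$, and \eqref{det} gives \ref{H4} with $\theta=d/n$. For $P$ as above, \eqref{det} and \ref{H3} give $ct^{(n-r)d/n}\leq F(P+t\Id)\leq Ct$ for small $t$. Hence
\[
rd\leq n(d-1).
\]
So our range contains \eqref{AO} together with its endpoint, and it is often much larger. Corollary \ref{cor} also dispenses with the additional uniform ellipticity hypothesis of \cite[Corollary 1.2]{AO21}.
\end{remark}

\begin{remark}
Two cases are not settled here. First, \cite[Theorem 1.1]{AO21} allows operators that do not vanish on $\partial\cone$, and we do not improve \eqref{AO} for all of those. The vanishing is a standard condition (see \cite{CNS85}), and it holds for every example in \cite{AO21}. Second, if \eqref{mult} holds only with $\mu>1$, we only locate the critical exponent in $[rd/\mu,rd]$.
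\end{remark}

Let us describe the proof and its sources. As in \cite{BT76,BD11,AO21}, we estimate the difference $u_h-u$ between $u$ and its mollification. We first prove a Morrey inequality in which the real dimension $2n$ is replaced by $2r$, and use it to find one scale at which $u_h-u$ is small. For the Monge-Amp\`ere equation both steps appear in \cite{WWZ26}, where they rest on a monotonicity formula, and hence on the divergence structure. We use instead convex barriers built on coordinate projections (Lemma \ref{thin}). We then show that smallness at one scale implies regularity. For $k$-Hessian equations this is the criterion of \cite{JLZ26}, and the use of a coarser mollification as a barrier appears in \cite{DHHLSZ26,JLZ26,Lyu26}. The arguments of \cite{DHHLSZ26,JLZ26} use algebraic properties of the operator. We replace these by \ref{H4} and a second convex barrier.

\section{Proofs of the main results}\label{s:proofs}

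\subsection{Preliminaries}

\paragraph{Normalization.}
Let $\cone^*=\{a:\ps aA\geq0\text{ for all }A\in\cone\}$ and $\mathcal E=(\cone^*)^\perp=\overline\cone\cap(-\overline\cone)$. By \ref{H1}, $\Id\in\cone^*\subset\overline{\cone_n}$. Pick $a_0$ in the relative interior of $\cone^*$. There is $\epsilon>0$ such that $a_0-\epsilon a\in\cone^*$ for all unit $a\in\mathcal E^\perp$. Hence $a_0>0$, and on $\cone$ both $\tr A$ and $\dist(A,\mathcal E)$ are at most $C\ps{a_0}A$.

A complex linear change of variables turns $\ps{a_0}{\DDC u}$ into $\Delta u$, and preserves $r$, $d$ and all our hypotheses. We may therefore assume that $\dist(A,\mathcal E)\leq C\tr A$ on $\cone$. Since $\cone$ and $F$ are invariant under translations by $\mathcal E$, \ref{H3} becomes
\begin{equation}\label{depth}
F(A)\leq C(\tr A)^{d-1}\dist(A,\partial\cone),\qquad A\in\cone.
\end{equation}
By covering and scaling, it suffices to bound $\Delta u$ on $B_{1/4}$ when $\overline{B_3}\subset\omega'$. In the proof of Theorem \ref{main}, $c$ and $C$ denote positive constants depending only on the data listed there. Note that these data control the mass of $\Delta u$ on $B_2$.

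\paragraph{Linear inequalities.}
Let $\mathcal A$ be the set of $a\in\Herm^n$ such that $\ps aA\geq G(A)$ for all $A\in\cone$. By homogeneity, a supergradient $a$ of $G$ at $A\in\cone$ belongs to $\mathcal A$ and satisfies $\ps aA=G(A)$. Applying \ref{H4} to matrices of rank one gives
\begin{equation}\label{ellip}
\tr a+t\lambda_1(a)\geq ct^{\theta/d},\qquad a\in\mathcal A,\ t>0.
\end{equation}
In particular every $a\in\mathcal A$ is positive definite.

A locally bounded upper semicontinuous viscosity subsolution $u$ satisfies $\Delta u\geq0$ and $\ps a{\DDC u}\geq g$ for $a\in\mathcal A$ in the viscosity sense. These operators are linear and elliptic with constant coefficients, so the inequalities also hold for distributions. It follows that
\begin{equation}\label{jensen}
G(\DDC(u*\zeta))\geq g*\zeta
\end{equation}
for every smooth compactly supported probability density $\zeta$. Indeed, let $A=\DDC(u*\zeta)(z)$ and $b=g*\zeta(z)$, so that $\ps aA\geq b$ for all $a\in\mathcal A$. If $t\geq0$ and $A+t\Id\in\cone$, a supergradient at this point shows that $G(A+t\Id)\geq b$. The continuous function $t\mapsto G(A+t\Id)$ on $[0,\infty)$ thus omits the interval $(0,b)$. It is positive for large $t$, and so $G(A)\geq b$.

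\paragraph{Approximation of the Laplacian.}
Let $\chi$ be a smooth, radial, radially nonincreasing probability density which is positive exactly on $B_1$. Let $\xi$ be the probability density proportional to $\int_{|z|}^\infty\rho\chi(\rho)\,d\rho$. It has the same properties, and $\xi\leq C\chi$. Write $\chi_s=s^{-2n}\chi(\cdot/s)$, and similarly $\xi_s$. For $0<s\leq1$ put, on $\overline{B_1}$,
\[
u_s=u*\chi_s,\qquad v_s=u_s-u.
\]
A computation gives $\partial_t\chi_t=c_0t\Delta\xi_t$ with $c_0>0$, so that
\begin{equation}\label{rep}
v_s=c_0\int_0^st\,\Delta(u*\xi_t)\,dt.
\end{equation}
Hence $v_s$ is nonnegative and nondecreasing in $s$, and $s^{-2}v_s\to\frac{c_0}2\Delta u$ in distributions as $s\to0$. Our goal is therefore the estimate
\begin{equation}\label{goal}
v_h\leq Ch^2\quad\text{on }B_{1/4},\qquad 0<h\leq1.
\end{equation}
Since $\xi_t\geq c\chi_{s/2}$ for $3s/4\leq t\leq s$, we also have
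\begin{equation}\label{lap}
s^2\Delta u_{s/2}\leq Cv_s.
\end{equation}

Set
\[
\gamma=2-2/d,
\]
and fix $\delta\in(0,\gamma)$, with $\delta\leq\alpha/2$ in case (ii). Let $M_t(z)$ be the mean of the measure $\Delta u$ on $B_t(z)$, and define
\[
\mathcal M_h=\sup_{0<t\leq1}\min\{1,(t/h)^{2-\delta}\}\,M_t.
\]
We have $M_t\leq(1+(h/t)^{2-\delta})\mathcal M_h$, so \eqref{rep} yields
\begin{equation}\label{vM}
v_s\leq C(s^2+h^{2-\delta}s^\delta)\,\mathcal M_h,\qquad 0<s,h\leq1.
\end{equation}

\paragraph{A maximum principle.}
The following functions play the role of subsolutions of the linearized equation.

\begin{definition}
A continuous function $w\geq0$ on $\overline{B_1}$ is a \emph{gap function} if, for every $z\in B_1$ with $w(z)>0$, there are $\kappa_0>0$ and a function $\varphi$ of class $C^2$ near $z$ such that $w\geq\kappa_0(\varphi-u)$ near $z$, with equality at $z$, and $G(\DDC\varphi(z))\geq g(z)$.
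\end{definition}

\begin{lemma}\label{gap}
For every $h\in(0,1]$ there is a gap function $w_h$ such that
\begin{equation}\label{wh}
v_h\leq C(w_h+h^2),\qquad w_h\leq Ch^2\mathcal M_h\qquad\text{on }\overline{B_1}.
\end{equation}
\end{lemma}

\begin{proof}[Proof in case (i)]
We have $g*\chi_h\geq g-Ch^2$. By \eqref{jensen} and superadditivity, $\varphi=u_h+C_1h^2(|z|^2-1)$ satisfies $G(\DDC\varphi)\geq g$ when $C_1$ is large. Take $w_h=(\varphi-u)_+$ and use \eqref{vM}.
\end{proof}

Case (ii) is proved in Section \ref{s:holder}. The rest of the proof of Theorem \ref{main} is the same in the two cases.

\begin{lemma}\label{mp}
Let $w$ be a gap function, $B=B_\rho(z_0)\subset B_1$, $\ell>0$ and $\kappa\geq0$. Let $\Psi\in C^2(\overline B)$ satisfy
\[
G(\DDC\Psi-\Id)>\kappa g\quad\text{on }B\cap\{w\geq\ell\}.
\]
Then
\[
w(z_0)\leq\ell+\rho^{-2}\,\osc_B(\Psi-\kappa u)\,\sup_Bw.
\]
\end{lemma}

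\begin{proof}
We may assume that $b=\rho^{-2}\sup_Bw$ is positive. Let $z_1$ maximize
\[
w+b(\Psi-\kappa u-|z-z_0|^2)
\]
on $\overline B$. Suppose that $z_1\in B$ and $w(z_1)\geq\ell$, and take $\kappa_0,\varphi$ as in the definition. Put
\[
\tilde\varphi=\frac{\kappa_0\varphi+b(\Psi-|z-z_0|^2)}{\kappa_0+b\kappa}.
\]
Then $u-\tilde\varphi$ has a local minimum at $z_1$, whereas $G(\DDC\tilde\varphi(z_1))>g(z_1)$ by superadditivity. This is impossible. Thus $z_1\in\partial B$ or $w(z_1)<\ell$. In both cases $w(z_1)-b|z_1-z_0|^2\leq\ell$, and it remains to compare the values at $z_0$ and $z_1$.
\end{proof}

\paragraph{Barriers for thin sets.}
We obtain these from the real Monge-Amp\`ere equation.

\begin{lemma}\label{convex}
Let $m\geq2$ and $\eta>0$. Let $K$ be a compact subset of the closed unit ball of $\R^m$ with $|K|\leq\eta$. There is a smooth convex function $\psi$ on the ball of radius $2$ such that $|\psi|\leq C(m)\eta^{1/m}$, and $\det\DDR\psi\geq1$ on $K$.
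\end{lemma}

\begin{proof}
On the closed ball of radius $2$, choose a smooth $\zeta>0$ with $\zeta\geq1$ on $K$ and $\int\zeta\leq2\eta$. By \cite{CNS84}, the equation $\det\DDR\psi=\zeta$ has a smooth convex solution vanishing on the boundary. Alexandrov's estimate gives $|\psi|^m\leq C(m)\int\zeta$.
\end{proof}

The next lemma is the place where $r$ enters. From now on,
\[
m=2(n-r).
\]

\begin{lemma}\label{thin}
Let $K\subset\overline{B_1}$ be compact and covered by countably many balls whose radii satisfy $\sum t_i^m\leq\eta$, with $\eta>0$. There is $\Psi\in C^\infty(\overline{B_1})$ such that $|\Psi|\leq C\eta^{1/m}$, and $\DDC\Psi-\Id\in\cone$ on $K$.
\end{lemma}

\begin{proof}
Let $\pi_I:\R^{2n}\to\R^m$ run over the projections onto $m$ of the real coordinates. We have $|\pi_IK|\leq C\eta$. Let $\psi_I$ be given by Lemma \ref{convex} for $\pi_IK$, and put $\psi=\sum_I\psi_I\circ\pi_I$. This function is convex and $|\psi|\leq C\eta^{1/m}$.

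Let $V$ be a real $m$-plane, and let $O$ be a $2n\times m$ matrix whose columns form an orthonormal basis of $V$. With $O_I=\pi_IO$, the Cauchy--Binet formula gives $\sum_I(\det O_I)^2=1$. At a point of $K$, the arithmetic-geometric mean inequality then yields
\[
\tr\bigl(\DDR\psi|_V\bigr)=\sum_I\tr\bigl(O_I^T\,\DDR\psi_I\,O_I\bigr)\geq m\max_I|\det O_I|^{2/m}\geq c.
\]
If $V$ is a complex subspace of dimension $n-r$, the left-hand side is four times the trace of the Levi form of $\psi$ on $V$. Hence $\lambda_{n-r}(\DDC\psi)\geq c$ on $K$. As $\DDC\psi\geq0$, at each point of $K$ we have $\DDC\psi\geq c\Pi$ for some orthogonal projection $\Pi$ of rank $r+1$.

By the definition of $r$, these projections form a compact subset of the open cone $\cone$. So $\Psi=C\psi$ has the required properties for $C$ large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $W_h(R)=\sup_{B_R}w_h$. By \eqref{wh}, the estimate \eqref{goal} follows from $W_h(1/4)\leq Ch^2$.

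\begin{enumerate}[1)]
\item \textbf{A Morrey inequality in dimension $2r$.}

Let $\ell>0$. If $w_h(z)\geq\ell$, then by \eqref{wh} there is $t\in(0,1]$ with
\begin{equation}\label{big}
M_t(z)\geq c\,\ell h^{-2}\max\{1,(h/t)^{2-\delta}\}.
\end{equation}
By Vitali's covering lemma, the compact set $\{w_h\geq\ell\}$ is therefore covered by balls with
\begin{equation}\label{weak}
\sum t_i^{2n}\leq Ch^2/\ell.
\end{equation}

Suppose that $r\geq1$ and put $q=2r/(2-\delta)$, so that $1<q<rd$. We claim that
\begin{equation}\label{morrey}
W_h(3/4)\leq C\Lambda h^2+Ch^\delta\|(\Delta u-\Lambda)_+\|_{L^q(B_2)}\qquad\text{for all }\Lambda>0.
\end{equation}
Let $\phi=(\Delta u-\Lambda)_+$ and $S=h^\delta\|\phi\|_{L^q(B_2)}$. If $\ell\geq C_2\Lambda h^2$ with $C_2$ large, the right-hand side of \eqref{big} is at least $2\Lambda$. The mean of $\phi$ on $B_t(z)$ is then at least $c\ell h^{-\delta}t^{\delta-2}$, and H\"older's inequality gives
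\[
\int_{B_t(z)}\phi^q\geq c(\ell h^{-\delta})^q\,t^{2n-2r}.
\]
By Vitali's lemma again, $\{w_h\geq\ell\}$ is covered by balls with
\begin{equation}\label{content}
\sum t_i^m\leq C(S/\ell)^q.
\end{equation}

We may assume that $w_h\not\equiv0$. Let $z_0$ maximize $(1-|z|)^{2m/q}w_h$ on $\overline{B_1}$, and put $\rho=(1-|z_0|)/2$ and $\ell=w_h(z_0)/2$. Then $w_h\leq C\ell$ on $B_\rho(z_0)$, and $W_h(3/4)\leq C\rho^{2m/q}\ell$. If $\ell<C_2\Lambda h^2$, we have \eqref{morrey}. Otherwise, Lemma \ref{thin} and Lemma \ref{mp} with $\kappa=0$ give
\[
2\ell\leq\ell+C\ell\rho^{-2}(S/\ell)^{q/m}.
\]
This means that $\rho^{2m/q}\ell\leq CS$, which proves \eqref{morrey}.

If $r=0$, then $m=2n$, and \eqref{weak} is \eqref{content} with $q=1$ and $S=h^2$, for every $\ell>0$. The same argument gives $W_h(3/4)\leq Ch^2$, and the theorem is proved. From now on $r\geq1$.

\item \textbf{Selection of one good scale.}

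Put $p=rd$ and $J(\Lambda)=\Lambda^{p-q}\int_{B_2}(\Delta u-\Lambda)_+^q$. Then
\[
J(\Lambda)\leq\|\Delta u\|_{L^p(B_2)}^p,\qquad
\int_0^\infty J(\Lambda)\frac{d\Lambda}\Lambda\leq\frac{\|\Delta u\|_{L^p(B_2)}^p}{p-q}.
\]
Taking $\Lambda=\epsilon h^{-2/d}$ in \eqref{morrey}, we find
\begin{equation}\label{crit}
W_h(3/4)\leq Ch^\gamma\Bigl(\epsilon+\epsilon^{1-p/q}J(\epsilon h^{-2/d})^{1/q}\Bigr),\qquad\epsilon>0.
\end{equation}
In particular,
\begin{equation}\label{crude}
W_h(3/4)\leq Ch^\gamma,\qquad 0<h\leq1.
\end{equation}
Moreover, for every $\rho_0\in(0,1)$ there is $t_0$, bounded below by a positive constant depending only on $\rho_0$ and the data, such that
\begin{equation}\label{start}
t_0\leq\rho_0^{4d},\qquad v_{t_0}\leq\rho_0^2t_0^\gamma\quad\text{on }B_{3/4}.
\end{equation}
To see this, first fix $\epsilon$ small compared with $\rho_0^2$. Next fix $\bar t\leq\rho_0^{4d}$ with $\bar t^{\,2/d}$ small compared with $\rho_0^2$. The integral bound on $J$ shows that every interval $[\underline t,\bar t]$ contains a point $t_0$ with $J(\epsilon t_0^{-2/d})\leq C/\log(\bar t/\underline t)$. For $\underline t$ small, \eqref{start} follows from \eqref{crit} and \eqref{wh}.

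\item \textbf{A good scale gives decay at all scales.}

Let $Q=2n(3+2d/\theta)$. We claim that there is $\rho_*\in(0,1)$, depending only on the data, with the following property. If $\rho\leq\rho_*$, $t\leq1$, $B=B_\rho(z_0)\subset B_1$ and $v_t\leq\rho^2t^\gamma$ on $B$, then
\begin{equation}\label{half}
w_h(z_0)\leq\frac12\sup_Bw_h+(\rho t)^{-Q}h^2\qquad\text{for all }h\in(0,1].
\end{equation}

On $B$ we have $\Delta u_{t/2}\leq C\rho^2t^{-2/d}$ by \eqref{lap}, and $G(\DDC u_{t/2})\geq c$ by \eqref{jensen}. By \eqref{depth}, the distance from $\DDC u_{t/2}$ to $\partial\cone$ is at least $c\rho^{2-2d}t^\gamma$. Thus, for a large constant $C_3$,
\[
\kappa\DDC u_{t/2}-2\Id\in\cone\quad\text{on }B,\qquad\text{where }\kappa=C_3\rho^{2d-2}t^{-\gamma}\leq C_3t^{-2}.
\]
Put $\ell=(\rho t)^{-Q}h^2$. By \eqref{weak} and Lemma \ref{convex} in $\R^{2n}$, there is a smooth convex $\psi$ with $|\psi|\leq C(\rho t)^{Q/(2n)}$ and with $\Delta\psi\geq c$ on $\{w_h\geq\ell\}$. Let
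\[
\Psi=\kappa u_{t/2}+L\psi,\qquad L=C_4t^{-2d/\theta}.
\]
If $C_4$ is large, \ref{H4} shows that on $B\cap\{w_h\geq\ell\}$
\[
G(\DDC\Psi-\Id)\geq G(\Id+L\DDC\psi)\geq cL^{\theta/d}>\kappa g.
\]
On the other hand, $\Psi-\kappa u=\kappa v_{t/2}+L\psi$ and $0\leq v_{t/2}\leq v_t$, so
\[
\rho^{-2}\osc_B(\Psi-\kappa u)\leq C_3\rho^{2d-2}+C\rho.
\]
Since $d>1$, this is at most $1/2$ for $\rho_*$ small. Lemma \ref{mp} gives \eqref{half}.

Applying \eqref{half} $\lfloor\rho^{-1/2}\rfloor$ times, we obtain the following. If $t\leq\rho\leq\rho_*$, $\sqrt\rho<R\leq1$ and $v_t\leq\rho^2t^\gamma$ on $B_R$, then
\begin{equation}\label{decay}
W_h(R-\sqrt\rho)\leq2^{-\lfloor\rho^{-1/2}\rfloor}W_h(R)+2t^{-2Q}h^2\qquad\text{for all }h\in(0,1].
\end{equation}

\item \textbf{A sequence of good scales.}

Let $N=2dQ$. For $\rho_0\leq\rho_*$ to be fixed and $t_0$ as in \eqref{start}, set
\[
\rho_{j+1}=\rho_j^N,\qquad t_{j+1}=t_j^N,\qquad k_j=\lfloor\rho_j^{-1/2}\rfloor.
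\]
Then $t_j\leq\rho_j^{4d}$ for all $j$. We require $\rho_0$ to be so small that $\sum_j\sqrt{\rho_j}\leq1/4$. Put $R_0=3/4$ and $R_{j+1}=R_j-\sqrt{\rho_j}\geq1/2$. We show by induction that
\begin{equation}\label{good}
v_{t_j}\leq\rho_j^2t_j^\gamma\quad\text{on }B_{R_j}.
\end{equation}
The case $j=0$ is \eqref{start}. Assume \eqref{good} and take $h=t_{j+1}$, so that $t_j^{-2Q}=h^{-1/d}$. By \eqref{wh}, \eqref{decay} and \eqref{crude}, on $B_{R_{j+1}}$ we have
\[
h^{-\gamma}v_h\leq C(2^{-k_j}+h^{1/d})\leq C(2^{-k_j}+\rho_j^{4N}).
\]
Here $C$ does not depend on $j$, $\rho_0$ or $t_0$. We now fix $\rho_0$ so that $C(2^{-\lfloor\rho^{-1/2}\rfloor}+\rho^{4N})\leq\rho^{2N}$ for all $\rho\leq\rho_0$. This closes the induction.

\item \textbf{Conclusion.}

All the inequalities \eqref{good} hold on $B_{1/2}$. Put $R'_0=1/4$ and $R'_{j+1}=R'_j+\sqrt{\rho_j}\leq1/2$. For any $h\in(0,1]$, \eqref{decay} gives
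\[
W_h(R'_j)\leq2^{-k_j}W_h(R'_{j+1})+2t_j^{-2Q}h^2.
\]
We iterate this inequality. Since $W_h(1/2)$ is finite, we get
\[
W_h(1/4)\leq2h^2\Bigl(t_0^{-2Q}+\sum_{j\geq0}2^{-k_j}t_{j+1}^{-2Q}\Bigr).
\]
The series converges, because $\log(1/t_{j+1})=N^{j+1}\log(1/t_0)$ while $k_j=\lfloor\rho_0^{-N^j/2}\rfloor$. Its sum is controlled by $\rho_0$ and the lower bound for $t_0$, hence by the data. This proves \eqref{goal}. \qed
\end{enumerate}

\subsection{H\"older right-hand sides}\label{s:holder}

Here we prove Lemma \ref{gap} in case (ii). We use the following results of G{\aa}rding \cite{Gar59}. For a G{\aa}rding operator, $\cone$ is a convex cone and $G$ is concave on it. For $A\in\cone$ and $A'\in\Herm^n$ we have
\begin{equation}\label{garding}
F(tA+A')=F(A)\prod_{i=1}^d(t+x_i)
\end{equation}
with real numbers $x_i$, and $A'\in\overline\cone$ if and only if all $x_i\geq0$.

The next lemma is proved for $\sigma_k$ in \cite[Lemma 2.1]{JLZ26}, by the same argument.

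\begin{lemma}\label{trace}
Let $A,A'\in\cone$ and $0<\eta\leq1$, and let $a$ be the gradient of $G$ at $A$. If $\ps a{A'}\leq(1+\eta)G(A')$, then
\[
\left|\frac{\tr A'}{G(A')}-\frac{\tr A}{G(A)}\right|\leq C(d)\sqrt\eta\,\frac{\tr A}{G(A)}.
\]
\end{lemma}

\begin{proof}
Normalize so that $G(A)=G(A')=1$. In \eqref{garding} we then have $\prod x_i=1$ and $\sum x_i=d\ps a{A'}$. Thus $\sum(x_i-1-\log x_i)\leq d\eta$, and so $|x_i-1|\leq C(d)\sqrt\eta$. The matrices $A'-(\min x_i)A$ and $(\max x_i)A-A'$ lie in $\overline\cone$, so their traces are nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap} in case (ii)]
Let $\epsilon=\alpha/(4n+6)$. For $0<s\leq1$ put
\[
s'=s^{1-\epsilon},\qquad s''=s^{1+\epsilon},\qquad
\varphi_s=(1-s^{3\epsilon})u_s+s^{3\epsilon}u_{s'},\qquad V_s=\varphi_s-u.
\]
Then $v_s\leq V_s\leq v_s+s^{3\epsilon}v_{s'}$. By \eqref{jensen}, $\DDC\varphi_s\in\cone$ and
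\begin{equation}\label{defect}
G(\DDC\varphi_s)\geq g-C_5(s')^\alpha.
\end{equation}

\begin{enumerate}[1)]
\item \textbf{An alternative.}
We claim that, for $s\leq s_0$ with $s_0$ small, at each $z\in\overline{B_1}$ either $G(\DDC\varphi_s)\geq g$ or
\begin{equation}\label{alt}
V_s\leq V_{s''}+(1+C_6s^\epsilon)s^{2\epsilon}V_{s'}.
\end{equation}
Suppose that $A=\DDC\varphi_s(z)$ satisfies $G(A)<g(z)$, and let $a$ be the gradient of $G$ at $A$. The distribution $\nu=\ps a{\DDC u}-g$ is a nonnegative measure, and
\[
g(z)>\ps aA\geq g(z)-C(s')^\alpha+s^{3\epsilon}\,\nu*\chi_{s'}(z).
\]
For $s''\leq t\leq s'$ we have $\xi_t\leq Cs^{-4n\epsilon}\chi_{s'}$. Therefore
\[
\nu*\xi_t(z)\leq Cs^{\alpha(1-\epsilon)-(4n+3)\epsilon}\leq Cs^{2\epsilon}.
\]
Together with \eqref{jensen}, this shows that $A_t=\DDC(u*\xi_t)(z)$ satisfies
\[
g(z)-Cs^{2\epsilon}\leq G(A_t)\leq\ps a{A_t}\leq g(z)+Cs^{2\epsilon}.
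\]
By Lemma \ref{trace}, $|\tr A_t-T|\leq Cs^\epsilon T$, where $T=g(z)\tr A/G(A)$ does not depend on $t$. Now \eqref{rep} gives, at $z$,
\[
v_s-v_{s''}\leq(1+Cs^\epsilon)\frac{s^2-(s'')^2}{(s')^2-(s'')^2}\,(v_{s'}-v_{s''})\leq(1+Cs^\epsilon)s^{2\epsilon}v_{s'},
\]
and \eqref{alt} follows.

\item \textbf{A maximum over scales.}
Fix $h\in(0,1]$ and let
\[
\beta(s)=s^2(2-s^\epsilon)+h^{2-\delta}s^\delta.
\]
After decreasing $s_0$ independently of $h$, we have
\begin{equation}\label{beta}
\beta(s'')+(1+C_6s^\epsilon)s^{2\epsilon}\beta(s')<\beta(s),\qquad s\leq s_0.
\end{equation}
Indeed, treating the two summands of $\beta$ separately, it suffices that
\[
2s^{2\epsilon}+(1+C_6s^\epsilon)(2-s^{\epsilon(1-\epsilon)})<2-s^\epsilon,
\qquad s^{\epsilon\delta}+(1+C_6s^\epsilon)s^{\epsilon(2-\delta)}<1,
\]
and both hold for small $s$. Since $\delta<\alpha(1-\epsilon)$, we can choose $s_*\in(0,h]$, depending on $h$, such that $C_5(s')^\alpha\leq G(\Id)\beta(s)$ whenever $s''<s_*$. Define
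\[
X=\max_{s_*\leq s\leq1}\frac{V_s}{\beta(s)},\qquad
w_h=h^2\bigl(X+|z|^2-1-C_7\bigr)_+,\qquad C_7=s_0^{-2}\osc_{B_2}u.
\]

The function $w_h$ is continuous. Suppose that $w_h(z_0)>0$, and let $s$ realize $X(z_0)$. As $X(z_0)>C_7$ and $\beta(s)\geq s^2$, we have $s<s_0$. Put
\[
\varphi=\varphi_s+\beta(s)(|z|^2-1-C_7),\qquad\kappa_0=h^2/\beta(s).
\]
Then $w_h\geq\kappa_0(\varphi-u)$, with equality at $z_0$. If $s''<s_*$, then $G(\DDC\varphi)\geq g$ by \eqref{defect} and the choice of $s_*$. If $s''\geq s_*$, the maximality of $s$ and \eqref{beta} rule out \eqref{alt} at $z_0$. In that case $G(\DDC\varphi(z_0))\geq G(\DDC\varphi_s(z_0))\geq g(z_0)$. So $w_h$ is a gap function.

Finally, $v_h\leq3h^2X\leq C(w_h+h^2)$. As $\beta(s)/s^2$ is nonincreasing, $\beta(s')\leq s^{-2\epsilon}\beta(s)$. Hence \eqref{vM} gives $V_s\leq C\beta(s)\mathcal M_h$, and $w_h\leq h^2X\leq Ch^2\mathcal M_h$. \qedhere
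\end{enumerate}
\end{proof}

\subsection{Solutions in the almost everywhere sense}

\begin{proof}[Proof of Proposition \ref{strong}]
Take the subharmonic representative of $u$, so that $u_s\downarrow u$. The inequalities $\ps a{\DDC u}\geq g$ hold almost everywhere, so \eqref{jensen} remains valid.

Call a ball $B\Subset\Omega$ \emph{good} if $u_s\to u$ uniformly on $\partial B$. For each center, almost every radius is good. Indeed, $u_s\to u$ in $W^{2,n}_{\loc}$. By Fubini's theorem, some sequence $u_{s_k}$ with $s_k\to0$ converges in $W^{2,n}(\partial B)\subset C^0(\partial B)$ for almost every radius, and we conclude by monotonicity. (This use of spheres also appears in \cite{WWZ26}.)

We claim that if $B$ is good, $\varphi\in C^2(\overline B)$ and $G(\DDC\varphi)\geq g$, then
\begin{equation}\label{comp}
u-\varphi\geq\min_{\partial B}(u-\varphi)\quad\text{in }B.
\end{equation}
Let $\det_+A=\prod_i\lambda_i(A)_+$. At a point where $\DDC u>\DDC\varphi$ we would have $G(\DDC u)>g$. So $\det_+\DDC(u-\varphi)=0$ almost everywhere. Since $\det_+$ is continuous and $\det_+A\leq\|A\|^n$, it follows that $\det_+\DDC(u_s-\varphi)\to0$ in $L^1(B)$.

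Choose smooth functions $\zeta_s>\det_+\DDC(u_s-\varphi)$ on $\overline B$ with $\int_B\zeta_s\to0$. By \cite{CKNS85}, there is a smooth plurisubharmonic $\psi_s$ with $\det\DDC\psi_s=\zeta_s$ in $B$ and $\psi_s=0$ on $\partial B$. The function $u_s-\varphi-\psi_s$ has no interior minimum, by the choice of $\zeta_s$. Therefore
\[
u_s-\varphi\geq\psi_s+\min_{\partial B}(u_s-\varphi).
\]
B{\l}ocki's inequality \cite{Blo93} gives $\int_B|\psi_s|^n\leq C(B)\int_B\zeta_s\to0$. So \eqref{comp} holds almost everywhere, and then everywhere by upper semicontinuity.

By \eqref{jensen}, there are $\epsilon_s\to0$ such that \eqref{comp} applies to $\varphi=u_s+\epsilon_s|z|^2$. This shows that $u_s\to u$ uniformly in $B$. Thus $u$ is continuous, and it is a viscosity subsolution as a uniform limit of classical subsolutions. Finally, suppose that $u-\varphi$ has a local minimum at $z_0$ and $G(\DDC\varphi(z_0))>g(z_0)$. For small $\epsilon>0$, the function $\varphi-\epsilon|z-z_0|^2$ then contradicts \eqref{comp} on a small good ball centered at $z_0$.
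\end{proof}

\subsection{Higher regularity}

\begin{proof}[Proof of Corollary \ref{cor}]
We work on a ball $B\Subset\Omega$. Since $\Delta u$ is locally bounded, $u\in W^{2,p}(B)$ for all $p<\infty$. So $u$ is twice differentiable and satisfies \eqref{eq} almost everywhere.

At such a point, let $a$ be a supergradient of $G$ at $A=\DDC u$. By \eqref{depth} we have $A-c\Id\in\cone$, and so $c\tr a\leq\ps aA=g$. Thus $a$ belongs to a fixed set $\mathcal A_0=\{a\in\mathcal A:\tr a\leq C\}$, and
\[
\inf_{a\in\mathcal A_0}\ps a{\DDC u}=g\quad\text{almost everywhere in }B.
\]
By \eqref{ellip}, $\lambda_1\geq c$ on $\mathcal A_0$. This is therefore a concave uniformly elliptic equation for $\DDR u$. By \cite{Lio83}, $u$ solves it in the viscosity sense. The Evans--Krylov and Caffarelli theorems \cite[Theorems 6.6 and 8.1]{CC95} give $u\in C^{2,\alpha'}_{\loc}(B)$ for some $\alpha'>0$. When $F$ and $f$ are smooth, the Schauder theory gives $u\in C^\infty$.

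In case (ii), take $\alpha'<\alpha$. The function $u(\cdot+y)-u$ solves a linear uniformly elliptic equation with $C^{0,\alpha'}$ coefficients, whose right-hand side is $O(|y|^{\alpha-\alpha'})$ in $C^{0,\alpha'}$. By the Schauder estimates, the second differences of $\DDR u$ with step $y$ are locally $O(|y|^\alpha)$. Hence $u\in C^{2,\alpha}_{\loc}$.
\end{proof}

\section{Application to Hessian equations and other polynomials}\label{s:examples}

\begin{proposition}
Every G{\aa}rding operator satisfies \ref{H1}--\ref{H4}, with $\theta=1$.
\end{proposition}

\begin{proof}
Conditions \ref{H1} and \ref{H2} follow from G{\aa}rding's theorem. Condition \ref{H3} holds because $F$ is a homogeneous polynomial vanishing on $\partial\cone$. Apply \eqref{garding} with $A=\Id$ and $A'=P\geq0$, $P\neq0$. The $x_i$ are nonnegative. They do not all vanish, since otherwise $-P\in\overline\cone\subset\overline{\cone_1}$. Their sum is linear in $P$, so $\sum x_i\geq c\|P\|$ by compactness. Finally, $F(\Id+P)\geq F(\Id)\sum x_i$.
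\end{proof}

We now compute $rd$ in some examples, all of which are G{\aa}rding operators.

\begin{itemize}
\item \textbf{The $k$-Monge-Amp\`ere equation}, $1\leq k\leq n-1$. Here $\cone=\{\lambda_1+\dots+\lambda_k>0\}$ and $d=\binom nk$. A nonnegative matrix lies on $\partial\cone$ exactly when its $k$ smallest eigenvalues vanish, so $r=n-k$. At a projection of rank $n-k$ exactly one factor of \eqref{MAk} vanishes. Hence \eqref{mult} holds with $\mu=1$.

\item \textbf{The $k$-Hessian equation}, $2\leq k\leq n$. Here $d=k$ and $r=k-1$. At a projection $P$ of rank $k-1$ we have $\sigma_k(P+t\Id)\geq t$. The exact condition for viscosity solutions is $p\geq k(k-1)$. For $k=n$ we recover the exponent of \cite{WWZ26}.

\item \textbf{The operators $(\lambda_1+s\lambda_2)(s\lambda_1+\lambda_2)$ of \cite{AO21}}, with $n=2$ and $0<s<1$. Here $r=0$, so viscosity solutions are regular without any integrability assumption.

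\item \textbf{Products of partial Laplacians.} Let $\C^n=V_1\oplus\dots\oplus V_d$ be an orthogonal decomposition into $d\geq2$ nonzero subspaces, and let $F(A)=\prod_j\tr(A|_{V_j})$. Then $r=n-\min_j\dim V_j$ and $\mu=1$, so the exact condition is $p\geq d(n-\min_j\dim V_j)$. If the dimensions are equal, this is $p\geq n(d-1)$. Otherwise \eqref{det} fails, by Remark \ref{compare}, and the operator is outside the scope of \cite{AO21}.
\end{itemize}

Since $(n-k)\binom nk\geq n$, Proposition \ref{strong} applies to the first example, and we obtain a complete answer for \eqref{MAk}.

\begin{theorem}
Let $1\leq k\leq n-1$ and $p^*=(n-k)\binom nk$. Let $0<f\in C^{0,\alpha}_{\loc}(\Omega)$ with $0<\alpha<1$. Suppose that $u\in W^{2,p^*}_{\loc}(\Omega)$ satisfies \eqref{MAk} and $(\lambda_1+\dots+\lambda_k)(\DDC u)>0$ almost everywhere. Then $u\in C^{2,\alpha}_{\loc}(\Omega)$, and $u$ is smooth if $f$ is. The conclusion fails for every exponent $p<p^*$, even with $f=1$.
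\end{theorem}

For $k=n-1$, for instance, the condition $p>n(n-1)$ of \cite{AO21} becomes $p\geq n$.

\section{Optimality}\label{s:optimal}

\subsection{A lower bound for $p$}

The Pogorelov-type functions of \cite{Blo99,AO21} need not have a continuous right-hand side when $F$ is not unitarily invariant. We use one of them as a subsolution and take an envelope.

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $z=(z',z'')\in\C^{n-r}\times\C^r$. After a linear change of variables, $P=\DDC|z''|^2$; the normalization \eqref{depth} is not used in this proof. Put $\tau=2-2\mu/d\in(0,2)$.

\begin{enumerate}[1)]
\item \textbf{A subsolution.}
Let $U=(1+|z'|^2)|z''|^\tau$. Where $z''\neq0$, the Levi form of $U$ at a vector $Y$ equals $U$ times
\[
\sum(\log U)_{i\bar j}Y_i\overline{Y_j}+\Bigl|\sum(\log U)_iY_i\Bigr|^2.
\]
On $B_2$, the first term controls $|Y'|^2+|Y''_\perp|^2/|z''|^2$, where $Y''_\perp$ is the component of $Y''$ orthogonal to $z''$. Adding the second term, we control $|Y'|^2+|Y''|^2/|z''|^2$. Hence
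\[
\DDC U\geq c|z''|^{\tau-2}(2P+|z''|^2\Id).
\]
By \eqref{mult}, there is $\Lambda\geq1$ such that $\underline u=\Lambda U$ satisfies
\begin{equation}\label{strict}
G\bigl(\DDC\underline u-|z''|^{\tau-2}P\bigr)\geq1\quad\text{in }B_2\setminus\{z''=0\}.
\end{equation}
No $C^2$ function touches $\underline u$ from above on $\{z''=0\}$, since $\tau<2$. So $\underline u$ is a viscosity subsolution in $B_2$.

\item \textbf{The envelope.}
Let $\epsilon=1/(500\Lambda)$. Choose $\zeta\in C_c^\infty(B_{\sqrt\epsilon})$ with $0\leq\zeta\leq1$ and $\zeta=1$ on a ball $B'$ centered at $0$. Set
\[
\phi=\underline u+\Lambda\zeta(z)(\epsilon-|z'|^2)|z''|^\tau.
\]
Then $0\leq\phi-\underline u\leq\Lambda\epsilon|z''|^\tau$, and $\phi$ does not depend on $z'$ in $B'$. Let $u$ be the supremum of all upper semicontinuous subsolutions in $B_2$ that lie below $\phi$. By \cite[Section 4]{CIL92}, $u$ is itself such a subsolution. We have $\underline u\leq u\leq\phi$, with equalities on $\partial B_1$.

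\item \textbf{Estimate of the envelope.}
Fix $0<s<1$ and put $e_s=s^2(|z''|+s)^{\tau-2}$. There is $C_0$, independent of $s$, such that $\phi*\chi_s\leq\phi+C_0e_s$ on $\overline{B_1}$. This follows from Taylor's formula if $|z''|\geq2s$, and from $0\leq\phi\leq C|z''|^\tau$ otherwise. We claim that
\begin{equation}\label{env}
v_s\leq32C_0e_s\quad\text{on }B_1.
\end{equation}

Suppose that the finite number $M=\sup_{B_1}v_s/e_s$ exceeds $32C_0$. Choose $z_0\in B_1$ with $H:=v_s(z_0)\geq Me_s(z_0)/2$, and put $\rho=|z_0''|$. Then $C_0e_s(z_0)\leq H/16$. From $v_s\leq\phi*\chi_s-\underline u$ we get $H\leq2\Lambda\epsilon\rho^\tau$; in particular $\rho>0$. Let
\[
D=\{z\in B_1:|z''-z_0''|<\rho/2\}.
\]
On $\overline D$ we have $e_s\leq4e_s(z_0)$. Hence $u_s\leq\phi+H/4$ on $\overline D$, and $v_s\leq8H$ on $\overline D\cap B_1$. Put $\vartheta=72H\rho^{-\tau}\leq144\Lambda\epsilon<1$ and
\[
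\varphi=(1-\vartheta)u_s+\vartheta\underline u-32H\rho^{-2}|z''-z_0''|^2-H/2.
\]
In $D$ we have $32H\rho^{-2}=\frac49\vartheta\rho^{\tau-2}\leq\vartheta|z''|^{\tau-2}$. So $G(\DDC\varphi)\geq1$ in $D$, by \eqref{jensen} and \eqref{strict}.

Next, $\varphi<\phi$ on $\overline D$. In particular $\varphi<u$ on $\partial D\cap\partial B_1$. On $\partial D\cap B_1$ we have $\varphi\leq u+8H-8H-H/2<u$. Replacing $u$ by $\max\{u,\varphi\}$ in $D$ thus gives a subsolution below $\phi$, and so $\varphi\leq u$ in $D$. However,
\[
(\varphi-u)(z_0)\geq(1-\vartheta)H-\vartheta\Lambda\epsilon\rho^\tau-H/2\geq H\bigl(\tfrac12-216\Lambda\epsilon\bigr)>0.
\]
This contradiction proves \eqref{env}.

\item \textbf{Conclusion.}
By \eqref{env}, $0\leq u_s-u\leq Cs^\tau$, so $u$ is continuous in $B_1$. Dividing \eqref{env} by $s^2$ and letting $s\to0$ gives
\[
0\leq\Delta u\leq C|z''|^{-2\mu/d}
\]
in distributions. Hence $u\in W^{2,p}_{\loc}(B_1)$ for all $p<rd/\mu$. On the other hand, $u(0)=0$ and $u\geq|z''|^\tau$, so $v_s(0)\geq cs^\tau$. By \eqref{rep}, $\Delta u$ is unbounded near $0$.

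It remains to check that $u$ is a supersolution in $B'$. Suppose that $\varphi\in C^2$ touches $u$ from below at $z_0\in B'$, and that $A=\DDC\varphi(z_0)$ satisfies $G(A)>1$. If $u(z_0)<\phi(z_0)$, the usual Perron perturbation \cite[Section 4]{CIL92} contradicts the maximality of $u$. If $u(z_0)=\phi(z_0)$, then $\varphi$ touches $\phi$ from below, so the $z'$-block of $A$ is nonpositive. Choose $\eta>0$ with $A-\eta\Id\in\cone$. For $T$ large we have $A-\eta\Id\leq TP$, whence $P\in\cone$, a contradiction.

So $u$ is a viscosity solution in $B'$. Off $\{z''=0\}$ it is locally in $W^{2,p}$ for every $p<\infty$, so the equation also holds almost everywhere. \qedhere
\end{enumerate}
\end{proof}

For $\mu=1$, the Laplacian of this solution belongs to weak $L^{rd}$. Thus Theorem \ref{main} does not extend to that space.

\subsection{The other hypotheses}

\paragraph{Assumption \ref{H4} cannot be dropped.}
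The operator $F(A)=\min\{a_{1\bar1}^{\,n},\det A\}$ on $\cone_n$ satisfies \ref{H1}--\ref{H3}. For any $\psi$ that is continuous and plurisubharmonic, $u=|z|^2+\psi(z_2,\dots,z_n)$ solves $F(\DDC u)=1$.

\paragraph{The exponent $n$ in Proposition \ref{strong} cannot be lowered.}
For $s>0$, $F=\prod_i(\lambda_i+s\sum_j\lambda_j)$ is a G{\aa}rding operator with $r=0$. Let $u=\psi(t)$, where $t=|z|^2$, and put $y=\psi'$. With $Y=(1+sn)y+sty'$, the equation $F(\DDC u)=1$ reads $Y^{n-1}(Y+ty')=1$. Equivalently,
\[
ty'=Y^{1-n}-Y,\qquad (1+sn)y=(1+s)Y-sY^{1-n}.
\]
The second relation defines $Y>0$ as an increasing function of $y$. A solution with $Y>1$ at $t=1$ exists on $(0,1]$, and $ty'/y\to-b$ as $t\to0$, where $b=(1+sn)/(1+s)\in(1,n)$. Thus $u$ is unbounded, solves the equation almost everywhere, and belongs to $W^{2,p}(B_1)$ for $p<n/b$. This bound tends to $n$ as $s\to0$.

\paragraph{Case (ii) does not extend to all operators.}
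On $\cone_3\subset\Herm^3$, define $F=G^6$ by
\[
\frac1{G(A)}=\frac1{a_{3\bar3}+(\det A)^{1/3}}+\frac1{(\det A)^{1/6}(\tr A)^{1/2}}.
\]
This operator is smooth in $\cone_3$, and it satisfies \ref{H1}--\ref{H4} and \eqref{det}. For small $\eta>0$, define $\psi(z_1,z_2)$ by $\psi(0)=0$ and
\[
|z_1|^2\psi^{-1-\eta}+|z_2|^2\psi^{-1+2\eta}=1.
\]
Then $\psi(t^{(1+\eta)/2}z_1,t^{(1-2\eta)/2}z_2)=t\psi(z_1,z_2)$, and $\psi$ is $C^2$-close to $|z_1|^2+|z_2|^2$ near the unit sphere. Hence $\DDC\psi$ is comparable to $\mathrm{diag}(\psi^{-\eta},\psi^{2\eta})$.

Let $u=\psi+|z_3|^2$ in $B_1$. Then $\Delta u$ is comparable to $\psi^{-\eta}$, and $\det\DDC u$ to $\psi^\eta$. So $g=G(\DDC u)$ is bounded below by a positive constant, with $|g-1|\leq C\psi^{\eta/3}$ and $|\nabla g|\leq C\psi^{-1}$. As $\psi$ lies between two positive powers of $|(z_1,z_2)|$, the function $g$ is H\"older continuous. Yet $\Delta u$ is unbounded, while $u\in W^{2,p}(B_1)$ for all $p<2/\eta-1$. For this operator, no finite $p$ gives a bounded Laplacian for all H\"older right-hand sides.

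\begin{thebibliography}{DHH$^+$26}

\bibitem[AO21]{AO21} S. Abja and G. Olive, \emph{Local regularity for concave homogeneous complex degenerate elliptic equations comparable to the Monge-Amp\`ere equation}, arXiv:2102.07553.

\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. 37 (1976).

\bibitem[B{\l}o93]{Blo93} Z. B{\l}ocki, \emph{Estimates for the complex Monge-Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993).

\bibitem[B{\l}o99]{Blo99} Z. B{\l}ocki, \emph{On the regularity of the complex Monge-Amp\`ere operator}, Contemp. Math. 222 (1999).

\bibitem[BD11]{BD11} Z. B{\l}ocki and S. Dinew, \emph{A local regularity of the complex Monge-Amp\`ere equation}, Math. Ann. 351 (2011).

\bibitem[CC95]{CC95} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

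\bibitem[CKNS85]{CKNS85} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985).

\bibitem[CNS84]{CNS84} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I}, Comm. Pure Appl. Math. 37 (1984).

\bibitem[CNS85]{CNS85} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations III}, Acta Math. 155 (1985).

\bibitem[CM17]{CM17} T. C. Collins and C. Mooney, \emph{Dimension of the minimum set for the real and complex Monge-Amp\`ere equations in critical Sobolev spaces}, Anal. PDE 10 (2017).

\bibitem[CIL92]{CIL92} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

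\bibitem[DHH$^+$26]{DHHLSZ26} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng and X. Zhang, \emph{An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`ere equation}, arXiv:2611.41865.

\bibitem[DK14]{DK14} S. Dinew and S. Ko{\l}odziej, \emph{A priori estimates for complex Hessian equations}, Anal. PDE 7 (2014).

\bibitem[G{\aa}r59]{Gar59} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959).

\bibitem[HL22]{HL22} F. R. Harvey and H. B. Lawson, \emph{Determinant majorization and the work of Guo-Phong-Tong and Abja-Olive}, arXiv:2207.01729.

\bibitem[JLZ26]{JLZ26} X. Jin, J. Liu and X. Zhang, \emph{Interior regularity of real and complex $k$-Hessian equations}, arXiv:2612.06142.

\bibitem[Lio83]{Lio83} P.-L. Lions, \emph{A remark on Bony maximum principle}, Proc. Amer. Math. Soc. 88 (1983).

\bibitem[Lyu26]{Lyu26} Y. Lyu, \emph{Interior $W^{2,p}$ regularity for the $k$-Hessian equation}, arXiv:2611.25242.

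\bibitem[Urb88]{Urb88} J. Urbas, \emph{Regularity of generalized solutions of Monge-Amp\`ere equations}, Math. Z. 197 (1988).

\bibitem[WWZ26]{WWZ26} J. Wang, W. Wang and B. Zhou, \emph{Interior regularity of $W^{2,p}$ solutions to the complex Monge-Amp\`ere equation}, arXiv:2612.33541.

\bibitem[WZ23]{WZ23} J. Wang and B. Zhou, \emph{Sobolev inequalities and regularity of the linearized complex Monge-Amp\`ere and Hessian equations}, arXiv:2307.10530.

\end{thebibliography}

\end{document}
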